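\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem*{thmintro}{Theorem \ref{thm:exactness}}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Lft}[1]{\textnormal{\textbf{#1-Lft}}}

\title{Clearing Denominators in Bicategories:\\ A Short Proof that Localization by Fractions is Exact}
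\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bustillo Vazquez, Pronk and Szyld proved that localizing a bicategory by right fractions preserves finite weighted bilimits.
We give a short proof that uses no colimits and no fibrations.
A finite cone consists of finitely many arrows, 2-cells and equations, and we clear their denominators one after another.
\end{abstract}

\section*{Introduction}
Gabriel and Zisman showed that localizing a category by a calculus of right fractions preserves finite limits \cite[I.3]{GZ67}.
Pronk extended the construction to bicategories \cite{Pro96}, and the corresponding exactness theorem is due to Bustillo Vazquez, Pronk and Szyld \cite[\S 5.2]{BPS21}:

\begin{thmintro}
If a family $\W$ of arrows of a bicategory $\B$ admits a bicalculus of right fractions, then the localization $L\colon\B\to\B[\W^{-1}]$ preserves every finite weighted bilimit that exists in $\B$.
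\end{thmintro}

Their proof has three stages.
\begin{enumerate}
\item[\textbf{(A)}] Filtered pseudo-colimits of categories indexed by a bicategory are computed, by means of fibrations of bicategories and the Grothendieck construction.
\item[\textbf{(B)}] The slices $\W/A$ are shown to be cofiltered, and the hom-categories of $\B[\W^{-1}]$ are identified with pseudo-colimits over their opposites.
\item[\textbf{(C)}] The theorem of \cite{Can16,DDS18a}, that filtered pseudo-colimits commute with finite weighted bilimits in $\Cat$, is extended to bicategories and applied to these pseudo-colimits.
\end{enumerate}
These results have their own interest, and we do not reprove them.
\begin{center}
\emph{We prove the exactness theorem without \textnormal{\textbf{(A)}}, \textnormal{\textbf{(B)}} or \textnormal{\textbf{(C)}}.}
\end{center}

Call an arrow $w$ of $\B$ a \emph{denominator} if $Lw$ is an equivalence.
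An arrow, a 2-cell or an equation between 2-cells in $\B[\W^{-1}]$ comes from $\B$ after precomposition with a denominator (Proposition \ref{prop:fractions}).
The same then holds for finite cones, for their morphisms and for equations between these (Lemma \ref{lem:clearing}).
Precomposition with an equivalence loses no information, so the universal property of a bilimit passes from $\B$ to $\B[\W^{-1}]$.

The saving comes from choosing the denominators \emph{in succession}, each with codomain the domain of the previous one.
We never have to compare two denominators, so they need not be organized into a cofiltered bicategory.
All finite weights are treated at once, with no decomposition into basic bilimits.
The only results we quote are Pronk's construction, with the whiskering rule in the form given by Tommasini \cite{Tom16}, and the coherence theorem for pseudo-functors.

Several of the ideas have precedents.
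The closest direct argument is that of Jacqmin, Mantovani, Metere and Vitale, who prove that $L$ preserves bipullbacks by calculating with representatives of 2-cells \cite[Prop.~3.1]{JMMV17}; see also \cite{Tom14}.
Our three lifting conditions are a weakening of those in Pronk's recognition criterion \cite[Prop.~24]{Pro96}.
Tommasini already observed that $L$ is full and faithful on 2-cells modulo $\W$ \cite{Tom16}, so Proposition \ref{prop:fractions} is not new; we include its short proof.
Meeting finitely many requirements by repeated restriction is the classical device behind the exactness of filtered colimits and of sheafification, and it is used in dimension two in \cite{DDS18a}.
Our contribution is to apply it directly to weighted cones.

\subsection*{Organization}
Section \ref{sec:prelim} recalls fractions and weighted cones.
Section \ref{sec:lifting} states the three lifting conditions and checks them for a bicategory of fractions.
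Section \ref{sec:clearing} extends them to cones and deduces the theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and coherence}\label{subsec:notation}
Juxtaposition denotes horizontal composition and whiskering, and $\circ$ denotes vertical composition.
The symbol $\cong$ denotes an isomorphism, in particular an invertible 2-cell.
The constraints of a pseudo-functor $F$ are $F^2_{q,p}\colon (Fq)(Fp)\Rightarrow F(qp)$ and $F^0_j\colon 1_{Fj}\Rightarrow F1_j$.

We use coherence in the following form \cite[Ch.~2]{Gur13}.
Each bicategory $\B$ has a biequivalence $\eta_\B\colon\B\to\st\B$ to a 2-category, which is the identity on objects.
Each pseudo-functor $L\colon\B\to\C$ induces a 2-functor $\st L\colon\st\B\to\st\C$ with $(\st L)\eta_\B=\eta_\C L$.

\subsection{On bicategories of fractions}\label{subsec:fractions}
Let $\W$ admit a bicalculus of right fractions in $\B$, that is, let it satisfy the axioms BF1--BF5 of \cite{Pro96}.
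We recall the part of the construction of $\B[\W^{-1}]$ that we need from \cite[\S 2]{Pro96}; see also \cite[\S 1]{Tom16}.
As is customary, the associators and unitors of $\B$ are left implicit.

The objects are those of $\B$.
An arrow $A\to X$ is a pair $(w,f)$, with $w\colon A'\to A$ in $\W$ and $f\colon A'\to X$.
A 2-cell $(w_1,f_1)\Rightarrow(w_2,f_2)$ is an equivalence class $[u,v,\alpha,\xi]$, where
\[
w_1u\in\W,\qquad \alpha\colon w_1u\cong w_2v,\qquad \xi\colon f_1u\Rightarrow f_2v.
\]
We have $[u,v,\alpha,\xi]=[u',v',\alpha',\xi']$ if and only if there are arrows $h,h'$ with $w_1uh\in\W$, and invertible 2-cells $\gamma\colon uh\cong u'h'$ and $\delta\colon vh\cong v'h'$, such that
\begin{equation}\label{eq:relation}
(\alpha'h')\circ(w_1\gamma)=(w_2\delta)\circ(\alpha h),
\qquad
(\xi'h')\circ(f_1\gamma)=(f_2\delta)\circ(\xi h).
\end{equation}
The localization is given by $LA=A$, $Lf=(1,f)$ and $L\beta=[1,1,1,\beta]$.
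We use two facts about horizontal composition.
\begin{enumerate}[label=(\roman*)]
\item We have $(Lg)(w,f)=(w,gf)$; in particular $(Lg)(Lf)=L(gf)$, and this is the constraint of $L$.
For $w\in\W$, the arrow $Lw$ is an equivalence with quasi-inverse $(w,1)$.

\item A 2-cell $[u,u,1,\beta]\colon Lf\Rightarrow Lg$ is whiskered with $Ls$ by pulling it back along $s$.
Explicitly, for any $t\in\W$ and any $\sigma\colon st\cong uh$,
\begin{equation}\label{eq:whisker}
[u,u,1,\beta]\,Ls=\bigl[t,\,t,\,1,\,(g\sigma^{-1})\circ(\beta h)\circ(f\sigma)\bigr].
\end{equation}
This is a special case of Pronk's definition of whiskering. The freedom to use any square $\sigma$ is established in \cite{Tom16}.
\end{enumerate}

\subsection{On weighted cones}\label{subsec:cones}
\begin{definition}[Cones and Bilimits]\label{def:cones}
Let $V\colon\J\to\Cat$ and $F\colon\J\to\K$ be pseudo-functors between bicategories.
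The category $\Cone(A,F)$ of \emph{$V$-weighted cones} with vertex $A$ consists of the pseudo-natural transformations $V\Rightarrow\K(A,F-)$ and their modifications.
A cone $\lambda$ with vertex $P$ is a \emph{bilimit cone} if
\[
\K(A,P)\longrightarrow\Cone(A,F),\qquad f\longmapsto\lambda f,
\]
is an equivalence for every $A$ \cite{Str80}.
A pseudo-functor $L$ \emph{preserves} this bilimit if $L\lambda$ is a bilimit cone over $LF$.
The weight $V$ is \emph{finite} if $\J$ has finitely many objects, arrows and 2-cells, and each $Vj$ is a finite category (compare \cite[Def.~3.2.2]{DDS18b}).
\end{definition}

We unfold this definition when $\K$ is a 2-category; $\J$, $V$ and $F$ need not be strict.
For an arrow $p\colon j\to k$ of $\J$, write $pa$ and $p\varphi$ for the images under $Vp$ of an object $a$ and an arrow $\varphi\colon a\to b$ of $Vj$.
A cone $x$ has a \emph{leg} $x_a\colon A\to Fj$ for each $j$ and each object $a$ of $Vj$, and it has \emph{structure cells}
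\[
x_\varphi\colon x_a\Rightarrow x_b,\qquad
x_{p,a}\colon (Fp)x_a\Rightarrow x_{pa},\qquad
\bar x_{p,a}\colon x_{pa}\Rightarrow (Fp)x_a.
\]
We count the inverse $\bar x_{p,a}$ among the data, so that all the axioms are equations.
For composable arrows $\psi,\varphi$ in $Vj$, and for $\gamma\colon p\Rightarrow p'$ and $q\colon k\to l$ in $\J$, they read
\begin{equation}\label{eq:cone}
\begin{gathered}
x_{1_a}=1,\qquad x_{\psi\varphi}=x_\psi\circ x_\varphi,\qquad
\bar x_{p,a}\circ x_{p,a}=1,\qquad x_{p,a}\circ\bar x_{p,a}=1,\\
x_{p\varphi}\circ x_{p,a}=x_{p,b}\circ((Fp)x_\varphi),\qquad
x_{(V\gamma)_a}\circ x_{p,a}=x_{p',a}\circ((F\gamma)x_a),\\
x_{1_j,a}\circ(F^0_jx_a)=x_{(V^0_j)_a},\qquad
x_{qp,a}\circ(F^2_{q,p}x_a)=x_{(V^2_{q,p})_a}\circ x_{q,pa}\circ((Fq)x_{p,a}).
\end{gathered}
\end{equation}
A morphism $m\colon x\to y$ is a family of 2-cells $m_a\colon x_a\Rightarrow y_a$ such that
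\begin{equation}\label{eq:morphism}
m_b\circ x_\varphi=y_\varphi\circ m_a,\qquad
m_{pa}\circ x_{p,a}=y_{p,a}\circ((Fp)m_a).
\end{equation}

\begin{remark}[Properties of Cones]\label{rem:cones}
Only the following features of this description will matter.
\begin{enumerate}[label=(\alph*)]
\item If $V$ is finite, there are finitely many legs, structure cells and equations.
\item Each side of each equation is a 2-cell between arrows with domain $A$, built by vertical composition and whiskering.
Its formation therefore commutes with precomposition by an arrow $A'\to A$ and with the application of a 2-functor, whether or not the equation holds.
\item The legs of a cone $x$ can be replaced by isomorphic arrows.
Indeed, given invertible 2-cells $m_a\colon x_a\cong y_a$, the equations \eqref{eq:morphism} define structure cells that make $y$ a cone and $m$ an isomorphism.
\item $\Cone(-,F)$ is a 2-functor $\K^{\mathrm{op}}\to\Cat$, so precomposition with an equivalence is an equivalence of categories of cones.
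\end{enumerate}
\end{remark}

\section{Three Lifting Conditions}\label{sec:lifting}
Let $L\colon\B\to\C$ be a pseudo-functor.
Its \emph{denominators} are the arrows of $\B$ that it sends to equivalences.
They include the identities and are closed under composition.

\begin{definition}[Lifting Conditions]\label{def:lifting}
We consider the following conditions on $L$, for all objects $A,X$ of $\B$.
\begin{enumerate}[align=left,leftmargin=*]
\item[\Lft0] For each $h\colon LA\to LX$, there are a denominator $w\colon A'\to A$ and an arrow $f\colon A'\to X$ with $h\,Lw\cong Lf$.
\item[\Lft1] For $f,g\colon A\to X$ and $\theta\colon Lf\Rightarrow Lg$, there are a denominator $w\colon A'\to A$ and a 2-cell $\beta\colon fw\Rightarrow gw$ with $\theta\,Lw=L\beta$.
\item[\Lft2] For $\beta,\beta'\colon f\Rightarrow g\colon A\to X$ with $L\beta=L\beta'$, there is a denominator $w\colon A'\to A$ with $\beta w=\beta'w$.
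\end{enumerate}
In \Lft1, the constraints of $L$ identify $Lf\,Lw$ with $L(fw)$ and $Lg\,Lw$ with $L(gw)$.
\end{definition}

\begin{remark}[Common Denominators]\label{rem:common}
Finitely many instances of one of these conditions, all with the same $A$, can be solved with a single denominator.
Indeed, if $w$ solves an instance then so does $ww'$ for any denominator $w'$: replace $f$ by $fw'$ in \Lft0, and $\beta$ by $\beta w'$ in \Lft1.
So we solve the first instance, precompose the remaining ones with the denominator obtained, and continue.
From now on we apply the three conditions to finite families.
\end{remark}

\begin{proposition}[Fractions Lift]\label{prop:fractions}
If $\W$ admits a bicalculus of right fractions, then $L\colon\B\to\B[\W^{-1}]$ satisfies \Lft0, \Lft1 and \Lft2.
\end{proposition}
\begin{proof}
The arrows of $\W$ are denominators by (i).
\begin{enumerate}[align=left,leftmargin=*]
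\item[\Lft0] By (i), $(w,f)\,Lw\cong Lf\,(w,1)\,Lw\cong Lf$.

\item[\Lft1] Write $\theta=[u,v,\alpha,\xi]$, so that $u\in\W$, $\alpha\colon u\cong v$ and $\xi\colon fu\Rightarrow gv$.
Put $\beta=(g\alpha^{-1})\circ\xi$.
Then $\theta=[u,u,1,\beta]$, by \eqref{eq:relation} with $h=h'=1$, $\gamma=1$ and $\delta=\alpha^{-1}$.
Now \eqref{eq:whisker}, with $s=u$ and with $t,h,\sigma$ identities, gives $\theta\,Lu=[1,1,1,\beta]=L\beta$.

\item[\Lft2] Suppose $[1,1,1,\beta]=[1,1,1,\beta']$, and take $h\in\W$, $h'$ and $\gamma,\delta\colon h\cong h'$ as in \eqref{eq:relation}.
The first equation there says that $\gamma=\delta$.
The second equation and the interchange law then give
\[
(g\gamma)\circ(\beta h)=(\beta'h')\circ(f\gamma)=(g\gamma)\circ(\beta'h).
\]
Since $\gamma$ is invertible, $\beta h=\beta'h$.\qedhere
\end{enumerate}
\end{proof}

\section{Clearing Denominators}\label{sec:clearing}
From here on we use only the three lifting conditions.
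We fix a finite weight $V\colon\J\to\Cat$ and a pseudo-functor $F\colon\J\to\B$.

\subsection{Lifting finite cones}
\begin{lemma}[Clearing Denominators Lemma]\label{lem:clearing}
Let $L\colon\B\to\C$ be a 2-functor between 2-categories that satisfies \Lft0, \Lft1 and \Lft2.
\begin{enumerate}[label=$\arabic*.$,start=0]
\item For each $y$ in $\Cone(LA,LF)$, there are a denominator $w\colon A'\to A$ and a cone $x$ in $\Cone(A',F)$ with $y\,Lw\cong Lx$.
\item For $x,x'$ in $\Cone(A,F)$ and $m\colon Lx\to Lx'$, there are a denominator $w$ and a morphism $n\colon xw\to x'w$ with $m\,Lw=Ln$.
\item For $n,n'\colon x\to x'$ in $\Cone(A,F)$ with $Ln=Ln'$, there is a denominator $w$ with $nw=n'w$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Remark \ref{rem:common} and parts (a) and (b) of Remark \ref{rem:cones} throughout.

\smallskip\noindent\emph{Item 0.}
First lift the legs.
By \Lft0 and Remark \ref{rem:cones}(c), there is a denominator $w_0$ such that $y\,Lw_0$ is isomorphic to a cone $z$ with legs of the form $Lf_a$.

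Next lift the structure cells.
Those of $z$ go between arrows of the forms $Lf_a$ and $(LFp)(Lf_a)=L((Fp)f_a)$.
By \Lft1, there is a denominator $w_1$ such that they all lift after precomposition with $Lw_1$.
The arrows $f_aw_1$ and these lifts form a family $\tilde x$ of legs and structure cells in $\B$, with $L\tilde x=z\,Lw_1$.

Finally lift the equations.
Since $L\tilde x$ is a cone, the two sides of each equation \eqref{eq:cone} for $\tilde x$ have the same image under $L$.
By \Lft2, there is a denominator $w_2$ such that $x=\tilde xw_2$ satisfies all of them.
So $x$ is a cone, and $Lx=z\,L(w_1w_2)\cong y\,L(w_0w_1w_2)$.

\smallskip\noindent\emph{Item 1.}
By \Lft1, there are a denominator $w_1$ and 2-cells $\tilde n_a\colon x_aw_1\Rightarrow x'_aw_1$ with $L\tilde n_a=m_a\,Lw_1$.
Since $m\,Lw_1$ is a morphism of cones, the two sides of each equation \eqref{eq:morphism} for $\tilde n$ have the same image under $L$.
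By \Lft2, there is a denominator $w_2$ such that $n=\tilde nw_2$ is a morphism of cones.
Take $w=w_1w_2$.

\smallskip\noindent\emph{Item 2.}
Apply \Lft2 to the pairs $n_a,n'_a$.
\end{proof}

\subsection{Exactness}
\begin{proposition}[Lifting implies Exactness]\label{prop:exact}
Let $L\colon\B\to\C$ be a pseudo-functor between bicategories that satisfies \Lft0, \Lft1 and \Lft2, and suppose that every object of $\C$ is equivalent to some $LA$.
Then $L$ preserves finite weighted bilimits.
\end{proposition}
\begin{proof}
The biequivalences $\eta_\B$ and $\eta_\C$ of Section \ref{subsec:notation} are the identity on objects and equivalences on hom-categories, so $\st L$ inherits the hypotheses.
Biequivalences also preserve and reflect bilimit cones.
We may therefore assume that $L$ is a 2-functor between 2-categories.

Let $\lambda$ be a bilimit cone over $F$ with vertex $P$.
Since every object of $\C$ is equivalent to some $LA$, it suffices to show that each functor
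\[
\Phi\colon\C(LA,LP)\longrightarrow\Cone(LA,LF),\qquad h\longmapsto(L\lambda)h,
\]
is an equivalence.
We have $\Phi(Lf)=L(\lambda f)$ and $\Phi(h\,Lw)=\Phi(h)\,Lw$, and likewise for 2-cells.
If $w$ is a denominator, then precomposition with $Lw$ is an equivalence on hom-categories and, by Remark \ref{rem:cones}(d), on categories of cones.

\smallskip\noindent\textbf{Essential surjectivity.}
Given a cone $y$, item 0 of Lemma \ref{lem:clearing} gives $y\,Lw\cong Lx$.
Since $\lambda$ is a bilimit cone, $x\cong\lambda f$ for some $f$.
Choose $h$ with $h\,Lw\cong Lf$.
Then $\Phi(h)\,Lw\cong L(\lambda f)\cong y\,Lw$, and hence $\Phi(h)\cong y$.

\smallskip
It remains to show that $\Phi$ is bijective on the 2-cells between any two arrows $h,k\colon LA\to LP$.
This assertion is unchanged if we precompose both arrows with the image of a denominator, or replace them by isomorphic arrows.
By \Lft0 we may thus assume that $h=Lf$ and $k=Lg$.

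\smallskip\noindent\textbf{Fullness.}
Given $m\colon L(\lambda f)\to L(\lambda g)$, item 1 gives a denominator $w$ and $n\colon\lambda fw\to\lambda gw$ with $m\,Lw=Ln$.
Since $\lambda$ is a bilimit cone, $n=\lambda\beta$ for some $\beta\colon fw\Rightarrow gw$.
Let $\theta\colon Lf\Rightarrow Lg$ be the 2-cell with $\theta\,Lw=L\beta$.
Then $\Phi(\theta)\,Lw=L(\lambda\beta)=m\,Lw$, and hence $\Phi(\theta)=m$.

\smallskip\noindent\textbf{Faithfulness.}
Let $\theta,\theta'\colon Lf\Rightarrow Lg$ satisfy $\Phi(\theta)=\Phi(\theta')$.
By \Lft1, we have $\theta\,Lw=L\beta$ and $\theta'\,Lw=L\beta'$ for a common denominator $w$.
Then $L(\lambda\beta)=L(\lambda\beta')$, so item 2 gives a denominator $w'$ with $\lambda\beta w'=\lambda\beta'w'$.
Since $\lambda$ is a bilimit cone, $\beta w'=\beta'w'$.
Thus $\theta\,L(ww')=\theta'\,L(ww')$, and hence $\theta=\theta'$.
\end{proof}

\begin{theorem}[Exactness]\label{thm:exactness}
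Let $\W$ admit a bicalculus of right fractions in a bicategory $\B$, and let $L\colon\B\to\B[\W^{-1}]$ be the localization.
Let $V\colon\J\to\Cat$ be a finite weight, and let $F\colon\J\to\B$ be a pseudo-functor whose $V$-weighted bilimit exists.
Then $LF$ has a $V$-weighted bilimit, and the comparison arrow
\[
L\bigl(\varprojlim\nolimits_V F\bigr)\longrightarrow\varprojlim\nolimits_V LF
\]
is an equivalence in $\B[\W^{-1}]$.
\end{theorem}
\begin{proof}
The pseudo-functor $L$ is the identity on objects, and it satisfies the lifting conditions by Proposition \ref{prop:fractions}.
By Proposition \ref{prop:exact}, it sends a bilimit cone over $F$ to a bilimit cone over $LF$.
This gives both assertions.
\end{proof}

\begin{remark}[Finitely Presented Weights]\label{rem:fp}
Finiteness entered only through Remark \ref{rem:cones}(a).
The theorem therefore also holds when $\J$ has finitely many objects and the categories $\J(j,k)$ and $Vj$ are merely finitely presented.
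In that case, keep the cells $x_\varphi$ only for the generators $\varphi$, and read every other $x_\varphi$ as a chosen composite of these.
Replace the first two equations of \eqref{eq:cone} by the defining relations of $Vj$.
Impose the remaining equations of \eqref{eq:cone} and \eqref{eq:morphism} only for generating $\varphi$ and $\gamma$; they follow for composites by pasting commutative squares.
This is again a finite description with the properties in Remark \ref{rem:cones}, and the proofs apply unchanged.
\end{remark}

\end{document}
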